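# Universal finite-size corrections to the number of percolation clusters above six dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the excess number of clusters in periodic bond-percolation systems of arbitrary shape in $d>6$ dimensions. We prove that it is given by one Gaussian function for all sufficiently spread-out lattices and, when $d$ is large, for the hypercubic lattice. Critical slabs and cylinders have explicit universal amplitudes. On a critical torus of side $L$ the excess does not approach a constant, as it is observed to do in lower dimensions, but equals $\frac{d-6}{6}\ln L+O(1)$. The dependence on shape is governed by the determinant of the Laplacian.

---

In bond percolation each bond of a lattice is open independently with probability $p$, and the open bonds divide the sites into clusters. The threshold $p_c$, the mean number $n(p)$ of clusters per site, and its critical value $n_c$ all change with the lattice. Ziff, Finch and Adamchik [1] discovered by simulation that the first finite-size correction apparently does not. A critical two-dimensional torus of $V$ sites contains on average about $n_cV+b$ clusters, where the excess $b$ depends only on the shape.

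In two dimensions $b$ was later calculated by conformal field theory [2,3], and the value for a cylinder was confirmed by an exact solution on the square lattice [4]. Constant excesses have also been measured in three, four and five dimensions [5,6]. We know of no proof of universality, and no exact value, in any dimension above two. Here we supply both for $d>6$.

Join two sites of $\mathbb Z^d$ by a bond when $0<\|x-y\|_1\le\ell$. We assume that either $d>6$ and $\ell$ is sufficiently large, or $\ell=1$ and $d$ is sufficiently large. The threshold $p_c$, the connection probability $\tau(x)=\tau_p(0,x)$ and the mean cluster size $\chi=\sum_x\tau(x)$ refer to this infinite lattice. Constants depend only on $d$ and $\ell$.

A periodic system is a quotient $\mathbb Z^d/\Lambda$ by a nonzero subgroup $\Lambda$. Let $L$ be the Euclidean length of its shortest nonzero period, and let $V$ be its number of sites, which is infinite for slabs and cylinders. Its cluster density $n_\Lambda(p)$ is the mean reciprocal size of the cluster of $0$. Put $\mathcal E=n_\Lambda-n$, so that $b=V\mathcal E$ on a torus. With $k_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, define

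$$
G_\mu(x)=\int_0^\infty e^{-\mu t}k_t(x)\,dt,\qquad 
\Phi_\Lambda(\mu)=\frac12\sum_{w\in\Lambda\setminus0}\int_0^\infty e^{-\mu t}k_t(w)\,\frac{dt}{t}. \tag{1}
$$

Let $A$ be the amplitude in $\tau_{p_c}(x)\sim AG_0(x)$.

Our main result is that there is a $\delta\in(0,1/6]$ such that, for every $\Lambda$ with $L$ large and every $p\le p_c$,

$$
\boxed{\;\mathcal E(p)=\Phi_\Lambda(A/\chi_*)+O\big(L^{-d-\delta}+\chi_*^3/V^2\big),\qquad \chi_*=\min\{\chi(p),V^{1/3}\}.\;}\tag{2}
$$

The last error term is absent when $V=\infty$. The lattice enters the main term only through the length $(\chi_*/A)^{1/2}$.

For slabs and cylinders at $p_c$ even that dependence disappears. Evaluating (1) at $\mu=0$ gives

$$
n_\Lambda(p_c)=n_c+\frac{\Gamma(d/2)}{2\pi^{d/2}}\sum_{w\in\Lambda\setminus0}\frac1{|w|^d}+O(L^{-d-\delta})\qquad(\operatorname{rank}\Lambda<d).\tag{3}
$$

For example, a periodic slab of thickness $L$ has excess density asymptotic to $\Gamma(d/2)\zeta(d)\pi^{-d/2}L^{-d}$. This is $\pi^4/(1575L^8)$ when $d=8$.

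For a torus, let $\det'\Delta_\Lambda$ be the zeta-regularized determinant of the Laplacian on $\mathbb R^d/\Lambda$. We check below that

$$
V\Phi_\Lambda(\mu)=-\tfrac12\ln\mu-\tfrac12\ln\det{}'\Delta_\Lambda+O(\mu\rho^2),\qquad \rho=V/L^{d-1}.\tag{4}
$$

Hence, uniformly over all shapes with $V\le L^{d+\delta}$,

$$
b(p_c)=\tfrac16\ln V-\tfrac12\ln\det{}'\Delta_\Lambda+O(1).\tag{5}
$$

At fixed shape the determinant is proportional to $L^2$, so $b(p_c)=\frac{d-6}6\ln L+O(1)$. The finite limit found in [1] therefore does not exist here, but the divergence has a universal coefficient. Just below the critical window the constant term is determined too. At fixed shape,

$$
b(p)=\tfrac12\ln(\chi/A)-\tfrac12\ln\det{}'\Delta_\Lambda+o(1)\qquad (L^2\ll\chi\ll V^{1/3}).\tag{6}
$$

In this range the difference between the excesses of two tori contains no lattice constant at all.

Among the shapes simulated in [1], the $60^\circ$ rhombus had the smallest excess. In $d=8$ and $24$, the $E_8$ and Leech lattices minimize $\sum_wk_t(w)$ at fixed volume for every $t$ [7], so these shapes minimize $\Phi_\Lambda(\mu)$ for every $\mu>0$.

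The following heuristic explains (2) and is the plan of its proof. Opening a bond lowers the cluster number unless its ends are already connected, so $\mathcal E'$ measures connections that go around the system. These have probability about $\sum_{w\ne0}\tau(w)$, times a lattice-dependent factor for the two ends to avoid each other locally. The same factor governs the merging of two large clusters, and so equals $\chi'/\chi^2$. It drops out when $\chi$ is used as the variable.

We first dispose of (4). By Minkowski's theorem on successive minima, a ball of radius $R\ge L/2$ contains at most

$$
C\big[R^d/V+(R/L)^{d-1}\big]\tag{7}
$$

points of any coset of $\Lambda$. Also $V\ge cL^d$, and for a torus $\Lambda$ contains $d$ independent vectors of length at most $C\rho$.

Put $\vartheta(t)=V\sum_{w\ne0}k_t(w)$. By Poisson summation, $\vartheta+Vk_t(0)$ is the heat trace of the torus. Its Mellin transform gives $-\ln\det'\Delta_\Lambda=\int_0^\infty(\vartheta-1+e^{-t})\,dt/t$, and therefore

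$$
2V\Phi_\Lambda(\mu)+\ln\mu+\ln\det{}'\Delta_\Lambda=\int_0^\infty(e^{-\mu t}-1)(\vartheta-1)\,\frac{dt}t .
$$

By (7), $\vartheta\le C(1+\rho/\sqrt t)$. The spectral gap is at least $c/\rho^2$, so $|\vartheta-1|\le C(\rho^2/t)^{d/2}$ for $t\ge\rho^2$. Thus $\int|\vartheta-1|\,dt\le C\rho^2$, which proves (4).

The proof of (2) uses the following known facts. Write $\langle x\rangle=\max(1,|x|)$ and $f(x)=\langle x\rangle^{2-d}$, and let $\mathcal C(0)$ be the cluster of $0$. From [8–12],

$$
\tau_{p_c}\asymp f,\qquad \chi\asymp(p_c-p)^{-1},\qquad \chi'\le C\chi^2,\qquad P_{p_c}(|\mathcal C(0)|\ge k)\le Ck^{-1/2}.\tag{8}
$$

Hutchcroft, Michta and Slade [13, Theorem 1.1] proved that, for some $c_0>0$,

$$
\tau(x)\le Cf(x)e^{-4m|x|},\qquad m=c_0\sqrt{p_c-p}.\tag{9}
$$

From now on $\mu=A/\chi$. We take $c_0$ small enough that $G_\mu(x)$ also obeys (9) for $x\neq0$. Put $g(x)=f(x)e^{-m|x|}$, so that $\sum_xg(x)\le C\chi$. We use the van den Berg–Kesten (BK) inequality freely, together with $f*f\le C\langle x\rangle^{4-d}$ and $f*f*f\le C\langle x\rangle^{6-d}$.

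We also need the two-point asymptotics, uniformly for $p_c/2\le p<p_c$:

$$
\tau(x)=AG_\mu(x)+O\big(|x|^{-1/4}f(x)\big),\qquad x\ne0.\tag{10}
$$

Let $J$ be the indicator of the neighbours of $0$. The lace expansion [8–10] gives $\tau=\Pi*F^{-1}$ with $F=\delta_0-pJ*\Pi$. Here $\Pi$ has the lattice symmetries, $|\Pi|\le Cf^2$, $\hat\Pi(0)\asymp1$, $\hat F(0)>0$, and $\hat F(k)-\hat F(0)\ge c|k|^2$.

Under these conditions Liu and Slade [14, Theorem 1.2] show that $F^{-1}$ equals a multiple of a killed simple-random-walk Green function, with the same total mass, up to a uniform error $O(\langle x\rangle^{-1/2}f)$. Applying the local central limit theorem and convolving with $\Pi$ gives

$$
\tau(x)=A_pG_{A_p/\chi}(x)+O(|x|^{-1/2}f(x)),\qquad A_p\asymp1 .
$$

For $p<p'<p_c$, Russo's formula and BK give $0\le\tau_{p'}(x)-\tau_p(x)\le C(p_c-p)\langle x\rangle^{4-d}$. Taking $|x|\asymp\chi(p)^{1/4}$ shows that $A_p=A+O(\chi^{-1/8})$. Replacing $A_p$ by $A$ thus costs at most $C\chi^{-1/8}f(x)e^{-c|x|/\sqrt\chi}$, and (10) follows.

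The last input is a bound on the Hara–Slade diagrams. In this paragraph all lines $\tau$ are at $p_c$, and $\tilde\tau=p_cJ*\tau$. Define

$$
\begin{aligned}
(\mathcal M\Psi)(t',z')=\sum_{t,z,a,u}\big[&\Psi(t,z)\,\tau(t,z)\tau(z,u)\tau(t,a)\tau(a,u)\\
&+\Psi(a,z)\,\tau(a,t)\tau(t,z)\tau(z,u)\tau(t,u)\big]\,\tau(a,z')\,\tilde\tau(u,t').
\end{aligned}\tag{11}
$$

Let $\Psi_j=\mathcal M^j(f\otimes f)$ and $\mathcal D_j(x)=\sum_{t,z}\Psi_j(t,z)\tau(t,z)\tau(t,x)\tau(z,x)$. Then

$$
\sum_{j\ge0}\mathcal D_j(x)\le Cf(x)^2.\tag{12}
$$

Indeed, $\mathcal D_j$ is at most a fixed multiple of the usual diagram for the lace coefficient of order $j+1$. For $\ell=1$, (12) is the diagram estimate by which Hara proves Lemma 1.5 of [10]. For large $\ell$ it can be checked directly. Since $f(a)f(a-x)\le Cf(x)[f(a)+f(a-x)]$ and $f*f*f$ is bounded,

$$
\sum_{a,u}f(a)f(u)f(a-u)f(a-x)f(u-y)\le Cf(x)f(y).\tag{13}
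$$

By [9], $p_c\le C\ell^{-d}$ and $\tau(x)\le C\ell^{-1}f(x)$ for $x\neq0$, with $C$ independent of $\ell$. Hence $\tilde\tau\le C\ell^{-1}f$. Apply (13) twice to each term of (11), summing first over $t,z$ in the first term and over $z,u$ in the second. This gives $\mathcal M(f\otimes f)\le C\ell^{-1}f\otimes f$, and one more application of (13) gives (12).

The first main step is to show that the two ends of a long connection decouple. At $p_c$, statements of this kind are the two-blob estimate of Blanc-Renaudie and Hutchcroft [15] and the mixing results of [16]. We need an error rate that is uniform for $p<p_c$, and obtain it by starting the Hara–Slade expansion from a set, in the spirit of van der Hofstad and Járai [17].

Fix $0\le s\le p$. For disjoint finite sets $U,W\subset\mathbb Z^d$, let $q(U,W)$ be the probability of an open path from $U$ to $W$ when bonds touching $U\cup W$ have probability $s$ and all others have probability $p$. Let $q_U(x)$ be the probability that $x$ belongs or is connected to $U$ when only the bonds touching $U$ have probability $s$.

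Let $p\ge p_c/2$, let $R$ be large with $mR\le1$, and let $U,U'$ be subsets of the ball $B_R$ about $0$. We claim that there are numbers $H(U)$, with $|H(U)|\le R^\kappa$, such that

$$
\begin{aligned}
|q_U(x)-H(U)\tau(x)|&\le R^\kappa\langle x\rangle^{-1/8}g(x),\\
|q(U,U'+w)-H(U)H(U')\tau(w)|&\le R^\kappa|w|^{-1/8}g(w)\qquad(|w|\ge10R).
\end{aligned}\tag{14}
$$

Here $\kappa$ is a constant that may increase from line to line.

To prove this, let $X\subset B_{2R}\setminus U$, and let $W,Y$ be disjoint subsets of $x+B_{2R}$, where $|x|\ge10R$. Put $Z=W\cup Y$. A connection is *off* a set $K$ if it uses no site of $K$, and *through* $K$ if it exists but not off $K$. In ordinary percolation at density $p$, let

$$
\psi^K(y)=P(y\leftrightarrow Y\text{ off }K\cup W),\qquad \psi=\psi^\emptyset .
$$

We will find a function $h$, depending on $U,X,p$ but not on $W,Y$, such that

$$
P(X\leftrightarrow Y\text{ off }U\cup W)=\sum_yh(y)\psi(y)+O(R^\kappa f(x)^2),\qquad |h|\le R^\kappa f^2.\tag{15}
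$$

List $X$ as $x_1,x_2,\dots$, and let $K_i$ consist of $U$ and the clusters of $x_1,\dots,x_{i-1}$ off $U$. Decomposing by the first $x_i$ that is connected to $Y$ turns the left side of (15) into $\sum_iE\,\psi^{K_i}(x_i)$, apart from configurations in which $K_i$ meets $Z$. These contribute an error of at most

$$
\sum_iP(K_i\cap Z\ne\emptyset)\,\psi(x_i)\le R^\kappa f(x)^2.
$$

Let $\nu_0$ be the sum over $i$ of the laws of the pairs $(x_i,K_i)$.

Following [8], let $E'(y,u;K)$ be the event that $y$ is connected to $u$ through $K$, while $y$ is connected off $K$ to the first endpoint of every pivotal bond for that connection. It implies the following event $E^+(y,u;K)$: for some $t$ there are three bond-disjoint open paths, one from $y$ to $t$ and two from $t$ to $u$, and both of the latter meet $K$.

Now $\psi(y)-\psi^K(y)$ is the probability that $y$ is connected to $Y$ through $K$ in the graph with $W$ deleted. Cut this connection at the first pivotal bond $(u,u')$ for which $y$ is connected to $u$ through $K$. Condition on the cluster $\tilde C$ of $y$ with that bond closed. This gives

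$$
\psi^K(y)=\psi(y)-\sum_{(u,u')}p\,E\big[1_{E'(y,u;K)}\,\psi^{\tilde C}(u')\big]+\varepsilon(y,K),\tag{16}
$$

where $E'$ and $\tilde C$ are computed in the full lattice with $(u,u')$ closed, and

$$
|\varepsilon(y,K)|\le\sum_{z\in K}\sum_t\tau(y,t)\tau(t,z)\sum_{a,a'\in Y}\tau(t,a)\tau(z,a')+\sum_{(u,u')}p\,P\big(E^+(y,u;K),\,y\leftrightarrow Z\big)\psi(u').\tag{17}
$$

The first term covers the case that no such pivotal bond exists. There are then two disjoint routes, through $K$, from the last pivotal bond (or from $y$) to $Y$. The second term covers the case that $\tilde C$ meets $Z$. Outside this case, restoring $W$ changes neither $\tilde C$ nor $E'$.

The sum in (16) defines a positive kernel taking $(y,K)$ to $(u',\tilde C)$, which does not depend on $W$ or $Y$. Let $\nu_j$ be the result of applying it $j$ times to $\nu_0$, and put

$$
\varphi_j(t,z)=\int\tau(y,t)\,1_{z\in K}\,d\nu_j(y,K).
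$$

Clearly $\varphi_0\le R^\kappa f\otimes f$. On $E^+\cap\{y\leftrightarrow z'\}$, a path from $z'$ first meets the three paths at some site $a$. If $a$ lies on one of the two paths from $t$ to $u$, choose $z\in K$ on the other. Otherwise $a$ lies on the path from $y$ to $t$. BK bounds these two cases by the two terms of (11). Therefore $\varphi_{j+1}\le\mathcal M\varphi_j$, and $\varphi_j\le R^\kappa\Psi_j$ for all $j$.

It follows that $\nu_{j+1}$ gives the site $y$ mass at most $R^\kappa(J*\mathcal D_j)(y)$. Moving the end of a line by $O(R)$ changes $\tau_{p_c}$ by a factor of at most $CR^{d-2}$, and $\Psi_{j+1}(x,x)\le\mathcal D_{j+1}(x)$. So (17) gives

$$
\int|\varepsilon|\,d\nu_j\le R^\kappa[\mathcal D_j(x)+\mathcal D_{j+1}(x)].
$$

By (12) these errors are summable and the total mass of $\nu_j$ tends to zero. Iterating (16) now proves (15), with $h$ the site marginal of $\sum_j(-1)^j\nu_j$.

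To deduce (14), let $X$ be the set of outer endpoints of the open bonds leaving $U$, and put $H(U)=E\sum_yh(y)$. For $|y|\le|x|/2$, (10) gives

$$
|\tau(x-y)-\tau(x)|\le Cf(x)\big(|x|^{-1/4}+|y|/|x|\big).
$$

Moreover $\sum_y|y|f(y)^2<\infty$, and $\sum_{|y|>|x|/2}f(y)^2[f(x-y)+f(x)]\le Cf(x)/|x|$. Taking $W=\emptyset$ and $Y=\{x\}$ in (15) therefore bounds the first difference in (14) by $R^\kappa\langle x\rangle^{-1/4}f(x)$. For $|x|<10R$ this bound is trivial.

Next take $W=U'+w$, with $Y$ the outer endpoints of its open bonds. The average of $\psi(y)$ over $Y$ is $q_W(y)$ for $y\notin W$. Inserting the estimate just proved bounds the second difference by $R^\kappa|w|^{-1/4}f(w)$. By (9), both differences are also at most $R^\kappa fe^{-4m|\cdot|}$. The geometric mean of the two bounds gives (14).

The second step compares the periodic system with the infinite one. Write $\tau_\Lambda$ for the connection probability in the quotient. Opening a bond removes a cluster exactly when its ends are not otherwise connected, so for $p<p_c$,

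$$
\mathcal E'(p)=\frac1{2(1-p)}\sum_{v\sim0}\big[\tau_\Lambda(v)-\tau(v)\big].\tag{18}
$$

For infinite systems this follows by taking limits of finite quotients.

We use a *lifting inequality*, which is a case of McDiarmid's clutter theorem [18]. Consider a family of finite sets of bonds of $\mathbb Z^d$, none containing two bonds congruent modulo $\Lambda$. Suppose each bond used has the same probability as its image in the quotient. Then the probability that some member has an open image is at most the probability that some member is open in $\mathbb Z^d$.

To see this, reduce to a finite family, and replace the common variable of one congruence class at a time by independent copies. Given the other variables, the event is certain, impossible, or requires one of several specified bonds in the class to be open. Independence can only make this more likely.

In particular, an open self-avoiding path in the quotient whose lift has displacement $x$ exists with probability at most $\tau(x)$. Applied to trees, the inequality shows that the volume tail in (8) holds in every quotient.

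Define

$$
S=\sup_y\sum_{x\in y+\Lambda,\ |x|\ge L/2}g(x),\qquad T=\sum_{w\in\Lambda\setminus0}|w|^{6-d}e^{-m|w|}.
$$

Suppose for now that $0<p_c-p\le1/L$. Let $r$ be a small positive power of $L$, to be fixed below, and put $R=r^2$, $p_0=p_c-r^{-2}$ and $s=(p-p_0)/(1-p_0)$. Represent each bond by two independent parallel copies, an *old* one open with probability $p_0$ and a *new* one open with probability $s$.

A connection that uses a new bond has probability at most $s\,\tau_{p_0}*J*\tau$. Since $s\le Cr^{-2}$, (9) bounds this by $Cg_r$, where

$$
g_r(x)=g(x)\min\{1,\langle x\rangle^2/r^2\},\qquad (g*g*g_r)(v)\le C/r\quad(v\sim0).\tag{19}
$$

The second estimate follows by summing $\langle x\rangle^{6-2d}\min\{1,\langle x\rangle^2/r^2\}$ with $d\ge7$.

Fix $v\sim0$, and let $U,U'$ be the old clusters of $0$ and $v$. By (9) they lie in $B_R$ except with probability $O(e^{-cr})$. On that event their joint law is the same in both systems. Let $\mathcal G$ be the event that they lie in $B_R$ and are distinct.

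Given $U,U'$, the bonds leaving them have probability $s$, and the bonds not touching them have probability $p$. In the quotient, let $\Gamma_w$ be the event that some open self-avoiding path, with interior outside $U\cup U'$, has a lift running from $U$ to $U'+w$. Then

$$
\tau_\Lambda(v)-\tau(v)=E\Big[1_{\mathcal G}\Big(P\big(\textstyle\bigcup_{w\in\Lambda}\Gamma_w\mid U,U'\big)-q(U,U')\Big)\Big]+O(e^{-cr}).\tag{20}
$$

We replace the probability of the union by $\sum_wP(\Gamma_w\mid U,U')$, and then each term by $q(U,U'+w)$. Both replacements are increases, the second by the lifting inequality. We show that each costs, on average, at most a constant times

$$
\Theta=\sum_x\sum_{w\in\Lambda}\sum_{w'\in\Lambda\setminus0}\Big[g(x)g(x+w')\,(g*g_r)(v+w-x)+g_r(x)g_r(x+w')\,(g*g)(v+w-x)\Big].\tag{21}
$$

The first cost is at most the sum over $w$ of the probability that $\mathcal G$, $\Gamma_w$ and another $\Gamma_{w''}$ all occur. Extend the two paths by old bonds so that they run from $0$ to $v$. Their lifts have different endpoints. Hence the second path has an excursion away from the first, between sites $a$ and $z$, whose lifted displacement differs from that of the first path between $a$ and $z$.

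This gives four bond-disjoint paths: two inner ones joining $a$ to $z$, and two outer ones joining these sites to $0$ and $v$. On $\mathcal G$, every route from $0$ to $v$ uses a new bond. So either an outer path uses one, or both inner paths do. BK in the quotient, followed by the lifting inequality, gives the two terms of (21).

For the second cost we adapt the exploration coupling of [19]. Fix $U,U',w$, put $W=U'+w$, and sample the configuration that defines $q(U,W)$. Explore the open cluster of $U$ one bond at a time. Examine bonds leading to $W$ but do not continue from $W$, and examine no bond touching any other translate of $U$ or $W$ by $\Lambda$. Let $\mathcal C\supset U$ be the set of sites reached outside $W$.

Give each bond of the quotient the state of its first examined representative, and sample the remaining bonds afresh. This produces the correct conditional law in the quotient.

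Consider an open self-avoiding path from $U$ to $W$ with interior outside $U\cup W$. Suppose it has no interior site $z$ with $z+w'\in\mathcal C\cup W$ for a nonzero $w'\in\Lambda$. Then it avoids the other translates, its image is self-avoiding, and each of its bonds is the only examined representative of its class. So $\Gamma_w$ occurs, and the cost is bounded by the probability that a path with such a site $z$ exists.

Now average over $U,U'$, reading the bonds that define $q$ from two further independent configurations, of densities $s$ and $p$. Extend the path by old paths in $U$ and $W$ so that it runs from $0$ to $v+w$. The old paths in $W$ are translates of paths in $U'$, so they use different variables from those in $U$. Join $z+w'$ to the extended path by a branch ending at a site $a$.

We obtain four disjointly occurring connections. Each is an old path, a path of density $p$, or one of each joined by a bond of density $s$. The first two kinds have probability at most $Cg$, and the third at most $Cg_r$. The part of the extended path between $z$ and its end on the side away from $a$ is of the third kind. BK therefore gives the first term of (21).

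In (21), at least one of $x$ and $x+w'$ has length at least $L/2$. The substitution $(x,w,w')\mapsto(x+w',w+w',-w')$ exchanges the two cases. Summing over the long line first, and using (19), we get

$$
\Theta\le4S\sum_{w\in\Lambda}(g*g*g_r)(v+w)\le CS(r^{-1}+T).
$$

The term $w=0$ cancels in (20), and (14) evaluates the others. With $\lambda_v=E[1_{\mathcal G}H(U)H(U')]$,

$$
\tau_\Lambda(v)-\tau(v)=\lambda_v\sum_{w\in\Lambda\setminus0}\tau(w)+O\big(S\,[\,r^{-1}+R^\kappa L^{-1/8}+T\,]+e^{-cr}\big).\tag{22}
$$

The third step identifies $\sum_v\lambda_v$. In the infinite lattice, Russo's formula gives

$$
(1-p)\chi'=\sum_{v\sim0}\sum_{x,y}P(0\leftrightarrow x,\ v\leftrightarrow y,\ 0\not\leftrightarrow v).
$$

Given distinct $U,U'$, let $Q(x,y)$ be the probability of site-disjoint open paths from $U$ to $x$ and from $U'$ to $y$, the first avoiding $U'$ and the second avoiding $U$. The conditional probability of the event in Russo's formula is at most $Q(x,y)$. By BK, $Q(x,y)\le q_U(x)q_{U'}(y)$. We estimate the loss in each inequality after averaging and summing over $x,y$.

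For the first, a bridge must join the two paths once they are extended to $0$ and $v$. The resulting route from $0$ to $v$ has three parts, one of which uses a new bond. The two remaining lines lead to $x$ and $y$. The loss is thus at most $C\chi^2(g*g*g_r)(v)$.

For the second, take independent samples defining $q_U$ and $q_{U'}$, and let $\mathcal C$ be the cluster of $U$ off $U'$ in the first. By conditioning on $\mathcal C$, we see that $Q$ is at least the probability that $x\in\mathcal C$ and that $U'$ reaches $y$ off $\mathcal C$ in the second sample. If both unrestricted connections exist but this event fails, then the first path meets $U'$ or the second meets $\mathcal C$.

In either case one path contains a site beyond its bond of density $s$ that is joined by a branch to the other extended path. BK, applied as in the second step, again gives $C\chi^2(g*g*g_r)(v)$.

Clusters not contained in $B_R$ contribute $O(\chi^2e^{-cr})$. This follows from Cauchy–Schwarz, the bound $\sum_xq_U(x)\le|U|\chi$, and the tree-graph inequality $E|U|^4\le C\chi(p_0)^7$ [11]. On $\mathcal G$, summing (14) gives $\sum_xq_U(x)=H(U)\chi+O(R^\kappa\chi^{15/16})$. Since $\chi\ge cL$,

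$$
\frac1{1-p}\sum_{v\sim0}\lambda_v=\frac{\chi'}{\chi^2}+O\big(r^{-1}+R^\kappa L^{-1/16}\big).\tag{23}
$$

We now fix $r=L^\eta$, with $\eta\le1/16$ so small that $R^\kappa L^{-1/16}\le L^{-\eta}$.

Let $\mathcal R(p)=\mathcal E(p)-\Phi_\Lambda(A/\chi(p))$. Differentiating (1) gives

$$
\frac d{dp}\Phi_\Lambda(A/\chi)=\frac{\chi'}{2\chi^2}\sum_{w\in\Lambda\setminus0}AG_\mu(w).
$$

By (9) and (10), $|\tau(w)-AG_\mu(w)|\le C|w|^{-1/8}g(w)$. Combining this with (18), (22) and (23), the main terms cancel and

$$
|\mathcal R'|\le CS(L^{-\eta}+T)+CL^{-2d}\qquad(0<p_c-p\le1/L).\tag{24}
$$

The last step is to integrate. Summing (7) over dyadic radii gives

$$
S\le C\sigma e^{-mL/4},\qquad T\le C\chi^2\sigma,\qquad \sigma=\chi/V+\chi^{1/2}L^{1-d}.\tag{25}
$$

Where (24) is unavailable or too weak, we use

$$
-C\min\{e^{-mL},\,L^{2-d}\ln^4L\}\le\tau_\Lambda(v)-\tau(v)\le CS\qquad(p<p_c).\tag{26}
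$$

The upper bound is the lifting inequality. For the lower bound, $\tau(v)-\tau_\Lambda(v)$ is at most the probability that an open self-avoiding path from $0$ to $v$ in $\mathbb Z^d$ leaves $B_{L/4}$. By BK and (9), this is at most $Ce^{-mL}$.

For the other bound on this probability, raise $p$ to $p_c$ and take old bonds of density $p_c-L^{-2}\ln^4L$. An old crossing from $B_{L/8}$ to the outside of $B_{L/4}$ has probability $O(e^{-c\ln^2L})$. Otherwise the path uses a new bond with an endpoint outside $B_{L/8}$. That has probability at most

$$
CL^{-2}\ln^4L\sum_{|x|>L/8}f(x)^2\le CL^{2-d}\ln^4L .
$$

The derivative of $\Phi_\Lambda(A/\chi)$ is $O(S)$, so (26) also bounds $\mathcal R'$. Put $\epsilon=\eta/4$, and note that $\mathcal R(0)=O(e^{-cL})$. We integrate upward from $0$, through three ranges in which $\chi\le V^{1/3}$.

(i) For $p_c-p\ge L^{-2+\epsilon}$, (25) and (26) make $\mathcal R'$ smaller than any power of $1/L$.

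(ii) For $L^{-2-\epsilon}\le p_c-p\le L^{-2+\epsilon}$, we have $S\le CL^{2-d+\epsilon}$ and $T\le CL^{-1+3\epsilon}$. By (24), this range contributes $O(L^{-d-\eta/2})$.

(iii) For $p_c-p\le L^{-2-\epsilon}$, use (26) where the second term of $\sigma$ is the larger, and (24) elsewhere. This gives

$$
|\mathcal R'|\le C\big[\chi^{1/2}L^{1-d}+L^{2-d}\ln^4L+L^{-\eta}\chi/V+\chi^4/V^2\big].
$$

By (8), the integral is at most $C[L^{-d-\epsilon/2}+L^{-\eta}V^{-1}\ln V+\chi_*^3/V^2]$.

Since $V\ge cL^d$, this proves (2) with $\delta=\epsilon/2$ whenever $p<p_c$ and $\chi\le V^{1/3}$. Cluster densities are continuous in $p$, being uniform limits of polynomials. So the case $V=\infty$ is complete, including $p=p_c$.

For a torus it remains to cross the window $p_1\le p\le p_c$, where $\chi(p_1)=V^{1/3}$. Let $\pi(k)$ be the supremum, over subgraphs of the torus and starting sites, of the probability at $p_c$ that some site lies at open-path distance exactly $k$. The same supremum covers all $p\le p_c$, by random deletion of bonds.

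The argument of Kozma and Nachmias [20] gives $\pi(k)\le C/k$ from the volume tail alone. Indeed, a cluster of at most $\theta k^2$ sites has a level between $k$ and $2k$ with at most $\theta k$ sites. Exploring up to the first such level gives

$$
\pi(3k)\le C\theta^{-1/2}k^{-1}+\theta k\,\pi(k)^2 .
$$

The choice $\theta=B^{-4/3}$ then propagates the bound $\pi(k)\le B/k$ along powers of $3$ when $B$ is large.

Take $k=\lceil V^{1/3}\rceil$. If the open distance from $0$ to $v$ is finite but exceeds $2k$, their intrinsic balls of radius $k$ are disjoint and both reach distance $k$. Exploring them in turn bounds the probability by $\pi(k)^2$.

Shorter paths are handled by the lifting inequality. A given open path of at most $2k$ bonds survives thinning from $p$ to $p_1$ with probability at least $(p_1/p)^{2k}\ge c$. Hence

$$
\tau_\Lambda(v)-\tau(v)\le \pi(k)^2+C\sum_{w\ne0}\tau_{p_1}(v+w)\le C\big(V^{-2/3}+V^{1/6}L^{1-d}\big).\tag{27}
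$$

The window has width $O(V^{-1/3})$, and $V\ge cL^7$. By (18), (26) and (27), $\mathcal E$ changes across it by $O(V^{-1}+L^{-d-1/6})$. Since $\chi_*^3/V^2=V^{-1}$ there, this completes the proof of (2).

Earlier results and predictions fit this formula. The term $\frac16\ln V$ in (5) matches the mean number of unicyclic components of the critical random graph [21], and the treatment of the zero mode separately from the Gaussian modes is familiar in finite-size scaling above the upper critical dimension [22]. Van der Hofstad and Sapozhnikov [23] obtained order-of-magnitude results for long cycles on the torus. Carpenter and Werner [24] studied macroscopic cycles and proposed that they form a Brownian loop soup, massive below $p_c$; the function (1) is the weight of the winding loops in such a soup. Blanc-Renaudie and Nachmias [25] found the limit law of the largest clusters on the cubic torus, also by adding bonds to subcritical clusters. To our knowledge none of these works determines the excess cluster number.

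In summary, the shape-dependent universality proposed in [1] holds for these lattices above six dimensions in the explicit form (2). It gives exact critical amplitudes for slabs and cylinders, and a universal logarithm in place of a finite limit for tori. We have not evaluated the bounded term in (5), which comes from the critical window, and the proof does not cover site percolation or $d\le6$.

---

[1] R. M. Ziff, S. R. Finch and V. S. Adamchik, Phys. Rev. Lett. **79**, 3447 (1997).

[2] P. Kleban and R. M. Ziff, Phys. Rev. B **57**, R8075 (1998).

[3] R. M. Ziff, C. D. Lorenz and P. Kleban, Physica A **266**, 17 (1999).

[4] A. M. Povolotsky, J. Phys. A **54**, 22LT01 (2021).

[5] C. D. Lorenz and R. M. Ziff, J. Phys. A **31**, 8147 (1998).

[6] Z. Zhang, P. Hou, S. Fang, H. Hu and Y. Deng, arXiv:2004.11289.

[7] H. Cohn, A. Kumar, S. D. Miller, D. Radchenko and M. Viazovska, Ann. Math. **196**, 983 (2022).

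[8] T. Hara and G. Slade, Commun. Math. Phys. **128**, 333 (1990).

[9] T. Hara, R. van der Hofstad and G. Slade, Ann. Probab. **31**, 349 (2003).

[10] T. Hara, Ann. Probab. **36**, 530 (2008).

[11] M. Aizenman and C. M. Newman, J. Stat. Phys. **36**, 107 (1984).

[12] D. J. Barsky and M. Aizenman, Ann. Probab. **19**, 1520 (1991).

[13] T. Hutchcroft, E. Michta and G. Slade, Ann. Probab. **51**, 580 (2023).

[14] Y. Liu and G. Slade, arXiv:2310.07635.

[15] A. Blanc-Renaudie and T. Hutchcroft, arXiv:2607.22387.

[16] S. Chatterjee, P. Chinmay, J. Hanson and P. Sosoe, arXiv:2502.10882.

[17] R. van der Hofstad and A. A. Járai, J. Stat. Phys. **114**, 625 (2004).

[18] C. McDiarmid, Adv. Appl. Probab. **13**, 40 (1981).

[19] M. Heydenreich and R. van der Hofstad, Commun. Math. Phys. **270**, 335 (2007).

[20] G. Kozma and A. Nachmias, Invent. Math. **178**, 635 (2009).

[21] S. Janson, D. E. Knuth, T. Łuczak and B. Pittel, Random Struct. Algorithms **4**, 233 (1993).

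[22] E. Brézin and J. Zinn-Justin, Nucl. Phys. B **257**, 867 (1985).

[23] R. van der Hofstad and A. Sapozhnikov, arXiv:1109.1233.

[24] A. Carpenter and W. Werner, arXiv:2507.02676.

[25] A. Blanc-Renaudie and A. Nachmias, arXiv:2512.19672.
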